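\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\C{\mathbb C}\def\R{\mathbb R}
\def\Re{{\rm Re}\,}\def\Im{{\rm Im}\,}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\begin{document}
\title{Higher order Bank--Laine functions with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a linear differential equation of order $k\ge3$, with entire coefficients of finite order, have a fundamental system of real solutions with only real zeros and Wronskian $1$. Suppose that their product has order $\rho>2$ and, if $k\ge4$, that the solutions have asymptotically equally many zeros. Then either the equation is a symmetric power of a second order equation, or the zeros are sparse and $\rho$ is an integer. In particular, $2\rho$ is an integer. No regularity of growth is assumed.
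\end{abstract}

\section{Introduction}

The notation of value distribution theory is that of \cite{Hay}, with $\rho(f)$ the order of $f$. Consider
\begin{equation}\label{de}
f^{(k)}+A_2f^{(k-2)}+\dots+A_kf=0
\end{equation}
with entire coefficients, and let $f_1,\dots,f_k$ be solutions with Wronskian $1$. When $k=2$ the product $E=f_1\cdots f_k$ is a Bank--Laine function \cite{BL}. Bergweiler and Eremenko \cite{BE1,BE2} showed that such a function may have any order in $[1,\infty)$. Langley \cite{L1,L2} discovered that real zeros impose strong restrictions, and Bergweiler, Eremenko and Rempe \cite{BER} then determined these exactly.

\begin{thm}[\cite{L1,L2,BER}]\label{thmA}
Let $k=2$ and let $A_2$ be non-constant and of finite order. Suppose that $E$ is real and has infinitely many zeros, all real. Then $\rho(E)=\rho(A_2)$ is one of $3/2,5/2,\dots$ if the zeros are bounded on one side, and one of $3,5,\dots$ otherwise. All these values occur, and $E$ and $A_2$ have completely regular growth.
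\end{thm}

It is asked in \cite{BER} how far this extends to equations of higher order. For polynomial coefficients the answer is known: a fundamental system with only real zeros forces constant coefficients in (\ref{de}), by \cite{HSW} for $k=2$ and by Br\"uggemann \cite{Bru} and Steinmetz \cite{Ste} in general. Transcendental examples do exist for every $k$. If $g_1,g_2$ are independent solutions of $g''+Ag=0$, then the functions $g_1^{k-j}g_2^{j-1}$ solve an equation (\ref{de}), the \emph{symmetric power}, with $A_2=\binom{k+1}{3}A$. The main result says that there are essentially no other examples.

Let $n_j^\pm(r)$ count the zeros of $f_j$ in $\pm[0,r]$. Call the system \emph{balanced} if
\[
n_i^\pm(r)-n_j^\pm(r)=o(T(r,E))\quad\hbox{for all } i,j .
\]
For real solutions with $k=2$, and hence for the symmetric powers, this follows from Sturm's separation theorem.

\begin{thm}\label{main}
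Let $k\ge3$ and let the $A_m$ have finite order. Let $f_1,\dots,f_k$ be real solutions of (\ref{de}) with Wronskian $1$ and only real zeros, whose product $E$ has order $\rho>2$. If $k\ge4$, assume that the system is balanced. Then one of the following holds.\\
(i) There are real solutions $g_1,g_2$ of an equation $g''+Ag=0$ as in Theorem \ref{thmA} such that, after reordering, $f_j$ is a constant multiple of $g_1^{k-j}g_2^{j-1}$ for every $j$.\\
(ii) $\rho$ is an integer, and $N(r,1/E)=o(T(r,E))$ as $r\to\infty$ in a set of logarithmic density $1$.
\end{thm}

Thus $2\rho$ is always an integer, and in case (i) the restrictions on the order and the regularity of growth in Theorem \ref{thmA} carry over to $E$. Case (ii) occurs for
\[
f_j=c\exp\left(-\frac{k-1}2P+c_j\int_0^z e^{P}\right),
\]
where $P$ is a real polynomial of degree at least $3$ and the $c_j$ are distinct real numbers with sum $0$. The theorem leaves open orders $\rho\le2$, non-real solutions, and unbalanced systems with $k\ge4$.

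The methods of \cite{L2,BER} rest on the locally univalent quotient $f_2/f_1$, which has no counterpart for $k\ge3$. The proof below uses instead the Wronskians of all subsystems, together with subharmonic rescaling limits in the manner of Eremenko and Sodin \cite{ES}. The limiting characteristic polynomial in Section \ref{axis} is used as in \cite{BR,EZ}, and the counting of tracts there follows \cite{L2}. Lemma \ref{harm} adapts the classical curvature proof of Picard's theorem, and Section \ref{last} is an argument of Tumura--Clunie type.

\section{Preliminaries}

Assume the hypotheses of Theorem \ref{main}; balance will not be used before Section \ref{last}. Let $H$ be the upper half-plane, $N=k(k-1)/2$ and $J=\{1,\dots,k\}$. Positive constants are denoted by $c,C$, and $r=|z|$ is large. For $S\subseteq J$ let $S'=J\setminus S$, let $W_S$ be the Wronskian of the $f_j$ with $j\in S$, and put
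\[
h_j=\frac{f_j'}{f_j},\qquad Q_S=\frac{W_S}{\prod_{j\in S}f_j},\qquad P_S=W_SW_{S'}=EQ_SQ_{S'} .
\]
In $P_S$ it is understood that $\emptyset\ne S\neq J$. A pair $i,j$ \emph{crosses} $S$ if $i\in S$, $j\in S'$. The $P_S$ are entire, $Q_J=1/E$, and $Q_S$ is a differential polynomial in the $h_i-h_j$.

Write $Si=S\cup\{i\}$. The identity $W_SW_{Sij}=\pm W(W_{Si},W_{Sj})$ gives
\begin{equation}\label{jac}
R_{S;ij}:=\frac{Q_SQ_{Sij}}{Q_{Si}Q_{Sj}}=\pm\left(h_j-h_i+\frac{Q_{Sj}'}{Q_{Sj}}-\frac{Q_{Si}'}{Q_{Si}}\right).
\end{equation}
For disjoint $S,T$, telescoping gives, with suitable sets $S_{ij}$,
\begin{equation}\label{tel}
\frac{Q_{S\cup T}}{Q_SQ_T}=\pm\prod_{i\in S,\,j\in T}R_{S_{ij};ij},
\end{equation}
and the left side is $1/P_S$ when $T=S'$. If $S_l=\{j_1,\dots,j_l\}$, then the monic operator whose kernel is spanned by the $f_j$, $j\in S_m$, is
\begin{equation}\label{fac}
L_{S_m}=\Big(\frac d{dz}-\eta_m\Big)\cdots\Big(\frac d{dz}-\eta_1\Big),\qquad \eta_l=h_{j_l}+\frac{Q_{S_l}'}{Q_{S_l}}-\frac{Q_{S_{l-1}}'}{Q_{S_{l-1}}}.
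\end{equation}

Since the $A_m$ have finite order, $m(r,f_j^{(l)}/f_j)=O(r^C)$, and so $m(r,1/E)=O(r^C)$. By Miles' theorem \cite{Mil}, an entire function of infinite order with real zeros has $N(r,1/E)=o(T(r,E))$ outside a set of logarithmic density $0$. Hence $\rho<\infty$, as in \cite{BER}, and the $h_j$, $Q_S$, $P_S$ have finite order.

Let $\Pi_j$ be the canonical product over the zeros of $f_j$, and set
\[
a_{ij}=h_i-\Pi_i'/\Pi_i-h_j+\Pi_j'/\Pi_j,\qquad \|a\|^2=\sum_{i<j}|a_{ij}|^2,\qquad V=\log\|a\| .
\]
The $a_{ij}$ are real entire functions of finite order. Given $L$, there are \emph{exceptional discs}, those near $|z|=r$ having sum of radii at most $r^{-L}$, and a constant $K_0$, such that off these discs the logarithmic derivatives of order at most $k$ of all these functions are $O(r^{K_0})$ \cite{Gun}. There
\begin{equation}\label{Rest}
R_{S;ij}=\pm a_{ij}+O(r^{K_0}).
\end{equation}

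\begin{lem}\label{lip}
There is $K$ such that $|a_{ij}^{(l)}|\le r^K(1+|a_{ij}|)$ for $1\le l\le k$ and all large $z$, and such that $|P_S(z)|<1$ whenever $|a_{ij}(z)|\ge r^K$ for all pairs crossing $S$.
\end{lem}
\pf Let $|z_0|=r$, and choose $K_1$ with $\log^+|a_{ij}|\le r^{K_1}$ on $|z-z_0|\le1$. Put $L=4k^2K_1$, take exceptional discs with exponent $2L+1$, and let $g=\log^+|a_{ij}r^{-K_0-1}|$. By the Carleman--Tsuji estimate \cite[pp.~116--117]{Tsu}, the radii $s<1$ for which $|z-z_0|=s$ contains both a zero of $g$ and a point where $g\ge1$ have logarithmic measure at most $2K_1\log r+C$.

Hence some circle about $z_0$, with radius in $[r^{-2L},r^{-L}]$, avoids the exceptional discs and has the following property. Each $|a_{ij}|$ is either at most $er^{K_0+1}$ on the whole circle (a \emph{small} pair), or exceeds $r^{K_0+1}$ on the whole circle. If no small pair crosses $S$, then (\ref{tel}) and (\ref{Rest}) give
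\[
P_S\prod_{i\in S,\,j\in S'}a_{ij}=\pm1+o(1)
\]
on the circle, and therefore inside it. This proves the last assertion.

If $|a_{ij}(z_0)|\ge r^{K_0+2}$, then no chain of small pairs joins $i$ to $j$. Taking for $S$ the set of indices so joined to $i$ shows that $a_{ij}$ has no zeros inside the circle. The Borel--Carath\'eodory inequality now shows that $\log^+|a_{ij}r^{-K_0-2}|$ has gradient $O(r^{K_1+2L})$, and Cauchy's estimates complete the proof. \eop

\begin{lem}\label{harm}
For suitable $M,R_0$ there is a superharmonic function $\tilde V$ on $\mathcal T=\{r>R_0,\ V>M\log r\}$ with $V-C\log r\le\tilde V\le V$. Moreover, there are continuous subharmonic functions $\Psi_S(z)=\Psi_S(\bar z)\ge0$ on $\C$ such that
\[
\Psi_S\le V^+,\qquad V\le2\max_S\Psi_S+C\log r,\qquad |P_S|<1\ \hbox{ where }\ \Psi_S>0 .
\]
\end{lem}
\pf For a triple $\tau=(i,j,l)$ put $(\alpha,\beta,\gamma)=(a_{ij},a_{jl},a_{li})$, so that $\alpha+\beta+\gamma=0$. Let $\nu$ be the Euclidean norm of this vector, $\mu$ the least modulus of its entries, and $X_\tau=W(\alpha,\beta)$. Every Wronskian of two of the $a_{ij}$ is a combination of at most two $X_\tau$, and so
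\[
\Delta V\le C_0\max_\tau|X_\tau|^2\|a\|^{-4}.
\]
Put $\kappa=1/(2C_0k^3)$, where $C_0\ge1$, and
\[
\lambda_\tau=|X_\tau|\,|\alpha\beta\gamma|^{-3/4}\nu^{1/4+\kappa}\|a\|^{-\kappa}.
\]
Lemma \ref{lip} gives $|X_\tau|\le Cr^K(1+\nu)(1+\mu)$, so that $\lambda_\tau\le Cr^K(\mu/\|a\|)^\kappa$ when $\mu\ge1$. Define $\Xi_\tau=\log^+(r^3\lambda_\tau)$ where $\mu>1$, and $\Xi_\tau=0$ elsewhere. If $M$ is large then $\Xi_\tau$ is continuous and $O(\log r)$ on $\mathcal T$, and $\Xi_\tau+\kappa V$ is subharmonic. Where $\Xi_\tau>0$,
\[
\Delta(\Xi_\tau+\kappa V)\ge\tfrac14\Delta\log\nu\ge|X_\tau|^2\|a\|^{-4}.
\]
At a point where $\Delta V>r^{-4}$, the largest $|X_\tau|$ is at least $cr^{-2}\|a\|^2$. For this triple $\mu>1$ and $\lambda_\tau\ge cr^{-2}$, so $\Xi_\tau>0$. Thus $2C_0\Delta\sum\Xi_\tau\ge\Delta V$ at such points, while $2C_0\Delta\sum\Xi_\tau\ge-r^{-4}$ elsewhere. Hence $\tilde V=V-2C_0\sum\Xi_\tau-r^{-2}$ is superharmonic.

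With $n=|S||S'|$ and $C_1,C_2$ large, the function
\[
\sum_{i\in S,\,j\in S'}\log|a_{ij}|-(n-\tfrac12)\tilde V-C_1\log r-C_2
\]
is subharmonic on $\mathcal T$ and at most $\min\log|a_{ij}|-V/2-M\log r-C_2$, the minimum being over crossing pairs. Its positive part therefore extends by $0$ to a subharmonic function $\Psi_S$ on $\C$, and Lemma \ref{lip} gives $|P_S|<1$ where $\Psi_S>0$. Finally, at each point there is an $S$ whose crossing pairs all satisfy $|a_{ij}|\ge c\|a\|$, and then $\Psi_S\ge V/2-C\log r$. \eop

The next step is the classical representation of $E'/E$ (compare \cite{LO}). Let $q$ be least such that $E=\exp(-\alpha z^{2q+2})E_1$, with $\alpha\ge0$ and $E_1$ real of genus at most $2q+1$. Then $q\ge1$. If $x_n$ are the non-zero zeros of $E$ then, for some real $\beta$,
\[
\frac{E'}E=-z^{2q}\psi(z)+O(r^{2q-1}),\qquad \psi=(2q+2)\alpha z+\beta+\sum_n\frac1{x_n^{2q}}\Big(\frac1{x_n-z}-\frac1{x_n}\Big),
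\]
and $\Im\psi\ge0$ on $H$. If $r|\psi(ir)|$ is bounded, then $E$ is $\exp(\beta'z^{2q})$ times a function of genus at most $2q-1$. Here $\beta'>0$ by the choice of $q$, and (ii) holds. Assume henceforth that $r|\psi(ir)|\to\infty$, and put
\[
\sigma(r)=r^{2q+1}|\psi(ir)|,\qquad \Theta_0(z)=-\int_0^zs^{2q}\psi(s)\,ds=-z^{2q+1}\psi_1(z).
\]
Then $\psi_1(z)=\int_0^1s^{2q}\psi(sz)\,ds$ also has $\Im\psi_1\ge0$.

By the Schwarz--Pick lemma, $\sigma(r)/r^{2q}$ is non-decreasing, $\sigma(r)/r^{2q+2}$ is non-increasing, and $|\psi(re^{i\theta})|\le C|\psi(ir)|/\sin\theta$. Thus the functions $\Theta_0(rz)/\sigma(r)$ form a normal family, whose limits have the same form as $\Theta_0$. It follows that $|\Theta_0|\asymp|z\Theta_0'|\asymp\sigma(r)$ in closed subsectors of $H$, and that $T(r,E)\asymp\sigma(r)$. Moreover,
\[
\vartheta:=\arg\Theta_0=(2q+1)\arg z+\arg\psi_1-\pi
\]
has boundary values in $[-\pi,0]$ on the positive axis.

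For $\varepsilon>0$ the set $\{\varepsilon<\vartheta<2\pi-\varepsilon\}$ lies in a closed subsector, and $\log\Theta_0$ maps it properly, without critical points, onto a strip. Each component is mapped conformally, with $\vartheta$ increasing across it in the counter-clockwise direction. Hence there is only one component.

For small $\varepsilon\ge0$, let $\Omega_\varepsilon$ be the domain containing the positive axis which is bounded by the curve $\vartheta=\pi/2+\varepsilon$ and its conjugate. Let $\xi$ map $\Omega_\varepsilon$ conformally and symmetrically onto the right half-plane, fixing $0$ and $\infty$. Reflection in the boundary and compactness give $|d\xi/dz|\asymp|\xi/z|$, and show that $|z|$ varies by a bounded factor on each semicircle $|\xi|=s$. Poisson's formula for $\vartheta$ in the first quadrant of the $\xi$-plane then yields
\begin{equation}\label{poi}
\log\sigma(|z|)=\frac2\pi\int_1^{|\xi|}\Big(\frac\pi2+\varepsilon-\vartheta(s)\Big)\frac{ds}s+O(1),
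\end{equation}
where $\vartheta(s)$ is the boundary value at $\xi=s$. All of this applies equally to the limits of $\Theta_0(rz)/\sigma(r)$.

Now fix a large $M_1$ and set $\Theta=\log(z^{M_1}E)$, so that $\Theta\sim\Theta_0$ in closed subsectors. For large $z$, let $\Gamma$ be the curve $\arg\Theta=\pi/2$, and let $\Omega$ be the region between $\Gamma$ and $\bar\Gamma$ which contains the positive axis. Define the \emph{depth} on $\Omega$ by
\[
d(z)=d(\bar z)=\min\{\pi/2-\arg\Theta(z),\ \pi/4\},
\]
interpreted as $\pi/4$ near the real axis. Let $D$ be the domain on the other side of $\Gamma$ which $\Theta$ maps conformally onto a half-plane $X:=-\Re\Theta-R_1>0$, with $R_1$ large.

By Lemma \ref{lip}, $|Q_S|\le r^C(1+\|a\|)^N$ in closed subsectors. Since $Q_J=1/E$, the choice of $M_1$ ensures that $\overline D\subset\mathcal T$. By Lemma \ref{harm}, $V^*=V+\log r$ has a harmonic majorant on $D$. So each of the functions $\phi=a_{ij},P_S$, if not identically zero, is of bounded type in $D$. Nevanlinna's representation \cite[Ch.~V]{Lev} gives a real $\gamma_\phi$ with
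\begin{equation}\label{nev}
\log|\phi|\le\gamma_\phi X+C\,\mathcal P[V^*],\qquad \log|\phi|=\gamma_\phi X+o(|\Theta|)\ \hbox{ in mean},
\end{equation}
where $\mathcal P[V^*]$ is the convergent Poisson integral of the boundary values. Let $\epsilon(r)$ be $\sigma(r)^{-2}$ times the integral of $V^*\,|d\Theta|$ over the part of $\partial D$ where $|\Theta|\le C\sigma(r)$, with $C$ large. Then $\epsilon(r)\le C\int_r^{2r}\epsilon(s)\,ds/s$, and for $|z|\asymp r$,
\begin{equation}\label{dini}
\int^\infty\epsilon(s)\frac{ds}s<\infty,\qquad \mathcal P[V^*]\le\frac{C\epsilon(r)\sigma(r)^2}{X}+o(X).
\end{equation}

\section{Rescaling limits}

Subharmonic compactness and Hartogs' lemma \cite[Theorem 4.1.9]{Hor} will be used freely, and subsequences will be taken without comment. Write $\zeta=x+iy$.

Let $\chi_n(\zeta)$ be univalent on domains exhausting $\C$, with $|\chi_n'|\ge1$ and $\chi_n\to\infty$ off the origin. Suppose that $\log^+|\chi_n|=o(\sigma_n)$ and $\log^+|E\circ\chi_n|+V^+\circ\chi_n=O(\sigma_n)$, locally uniformly. Write $[\phi]$ for the $L^1_{\rm loc}$ limit of $\sigma_n^{-1}\log|\phi\circ\chi_n|$. By (\ref{tel}) and (\ref{Rest}), the limits
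\[
u=[E],\qquad v_{ij}=[a_{ij}]^+,\qquad \omega_S=[Q_S],\qquad p_S=[P_S]=u+\omega_S+\omega_{S'}
\]
exist. This collection will be called a \emph{model}. By a diagonal argument, blow-up and blow-down limits of a model are models. Put
\[
v=\max v_{ij},\qquad w_S=\sum_{\{i,j\}\subseteq S}v_{ij}-\omega_S .
\]
The functions $u,v_{ij},p_S$ are subharmonic, $\omega_S$ is subharmonic wherever $u$ is harmonic, and $v_{ij}\le\max\{v_{il},v_{lj}\}$. By (\ref{tel}) and (\ref{Rest}), for disjoint $S,T$,
\begin{equation}\label{sup}
w_{S\cup T}\ge w_S+w_T,\qquad 0\le w_S\le w_J=u+\sum_{i<j}v_{ij},\qquad p_S\ge-\sum_{i\in S,\,j\in S'}v_{ij}.
\end{equation}
The first and last inequalities are equalities where all $v_{ij}$ between the two sets are positive. The last one, with its case of equality, holds at every point, by approximate continuity.

At a point where $v>0$, take for $S$ an equivalence class of the relation $v_{ij}<v$; then $p_S=-|S||S'|v$ there. So $\{v>0\}=\bigcup\{p_S<0\}$ is open, and Lemmas \ref{lip} and \ref{harm} show that $v$ is harmonic on it. By the maximum principle for $v_{ij}-v$, the same $S$ serves throughout a component.

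The following standard fact will be needed.

\medskip\noindent
(H) \textit{If $\phi$ is subharmonic with $|\phi|\le C|y|$, near a real point or in the plane, then its blow-ups at that point, respectively its blow-downs, have the form $\alpha y^-+\alpha'y^+$ with $\alpha+\alpha'\ge0$. In the second case $\phi$ is at most its blow-down.}

\medskip\noindent
Indeed, the Riesz measure $\mu$ of $\phi$ in either half-plane satisfies $\int|y|\,|\zeta-x_0|^{-2}d\mu<\infty$, and so disappears in the limit.

\begin{lem}\label{flat}
Suppose that a model has $u=\kappa y$ and $v_{ij}=c_{ij}y^-+c_{ij}'y^+$, where the $c_{ij}$ are not all $0$. Then $\kappa=\sum_{i<j}c_{ij}$.
\end{lem}
\pf Put $|c|=\sum c_{ij}$ and $|c'|=\sum c'_{ij}$. Let $\theta'$ be the sum of those $c'_{ij}$ for which $c_{ij}=0$, and define $\theta$ symmetrically. Sum $\omega_S$ over the classes $S$ of the relation $c_{ij}=0$. By (\ref{sup}), this subharmonic sum equals $(\kappa-|c|)|y|$ for $y<0$, and is at most $\theta'y$ for $y>0$. Hence $\kappa-|c|+\theta'\ge0$, and similarly $-\kappa-|c'|+\theta\ge0$.

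Adding these shows that $c'_{ij}=0$ whenever $c_{ij}>0$. Such pairs form a connected graph on $J$, so every $c'_{ij}$ is $0$ and $\kappa\ge|c|$. The reverse inequality is $w_J\ge0$. \eop

\begin{lem}\label{comp}
We have $V\le C\sigma(r)$ for all large $z$.
\end{lem}
\pf Suppose not, and let $m(r)=\max_{|z|\le r}V$. Maximising $m(r)/r^C$ over suitable half-lines gives $r_n\to\infty$ with $m(r_n)/\sigma(r_n)\to\infty$ and $m(sr_n)\le s^Cm(r_n)$ for $s\ge1$. The model with $\chi_n=r_n\zeta$ and $\sigma_n=m(r_n)$ has $u\equiv0$ and $v\not\equiv0$. By (\ref{nev}), $v$ vanishes somewhere.

Take a disc in $\{v>0\}$ with a boundary point $\zeta_0$ at which $v=0$. By Hopf's lemma, the maximum of $v$ on $|\zeta-\zeta_0|=s$ is at least $cs$. Blowing up at suitable radii and rotating therefore gives a model in which $v\not\equiv0$, $v\le C(1+|\zeta|)$, $v$ is harmonic for $y<0$, and $p_S(0)\ge0$ for all $S$.

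On a component of $\{v>0\}$ some $p_S$ is negative. Then $p_S^+\le Nv$ and the restriction of $v$ to this component are non-constant subharmonic functions with disjoint positivity sets. By the Denjoy--Carleman--Ahlfors inequality, $\max_{|\zeta|=s}v\ge cs$ for large $s$. So a blow-down of $v$ is non-zero. It is a multiple of $|y|$ for $y<0$, and hence is $O(|y|)$ by the Phragm\'en--Lindel\"of principle. Now (H) and Lemma \ref{flat} give $u\not\equiv0$, a contradiction. \eop

Thus every sequence $r_n\to\infty$ yields a \emph{global model}, with $\chi_n=r_n\zeta$ and $\sigma_n=\sigma(r_n)$. The letters $\Theta,\vartheta,\sigma,\Gamma,\Omega,D$ will also denote the limiting objects, so that $u=\Re\Theta$ on $H$.

By (\ref{nev}), $v_{ij}=c_{ij}|u|$ on $D$, with constants $c_{ij}$ independent of the model, and these are not all $0$ since $w_J\ge0$. In particular $v=0$ on $\Gamma$, and $v\le C|u|$ near $\Gamma$. Now (H) and Lemma \ref{flat}, applied at a point of $\Gamma$, give $\sum c_{ij}=1$. Hence all $w_S$ vanish on $D$, and
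\begin{equation}\label{onD}
p_S=-c_S|u|\ \hbox{ on } D,\qquad c_S=\sum_{i\in S,\,j\in S'}c_{ij}\ge\max c_{ij}\ge1/N .
\end{equation}

Call a sequence $z_n\to\infty$ in $\Omega\cap H$ \emph{admissible} if $d_n=d(z_n)\to0$, $d_n\ge1/\log|z_n|$ and $\epsilon(|z_n|)=o(d_n^2)$. In this case put $\sigma_n=\Re\Theta(z_n)$ and define $\chi_n$ by $\Theta=i\,\Im\Theta(z_n)-i\sigma_n\zeta$. These maps are asymptotically affine, and $\chi_n(i)=z_n$.

By (\ref{nev}) and (\ref{dini}), $V=O(\sigma_n)$ on the line $y=-1$ out to distance $c/d_n$. Lemma \ref{comp} and the two constants theorem give $V=O(\sigma_n(1+|y|))$ above this line, on a half-disc of radius $c/d_n$. This produces a \emph{local model}. By (\ref{nev}), (\ref{dini}), (\ref{onD}) and the Phragm\'en--Lindel\"of principle, it satisfies
\begin{equation}\label{loc}
u=y,\qquad v\le C|y|,\qquad p_S\le-c_S|y|\ \hbox{ for } y<0 .
\end{equation}
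In both kinds of model, (H) now gives the following.

\medskip\noindent
(P) \textit{In a blow-up at a point of $\{u=0\}\cap\Gamma$, or of the real axis in a local model, every $p_S$ is a positive multiple of $u$ on the side $u>0$. The same holds in a blow-down of a local model.}

\begin{lem}\label{bar}
Let $z_n$ be admissible. Then there cannot exist paths, starting at $z_n$ and with $d\ge d(z_n)$ and $|P_S|<1$ on them, which leave every compact set of the $\zeta$-plane.
\end{lem}
\pf Suppose that there are. Extend each path from $\zeta=i$ vertically downwards. The resulting curve divides a large disc into a left and a right part. Restricting $\sigma_n^{-1}\log^+|P_S|$ to these parts gives limits $\pi_1,\pi_2$, subharmonic in $H\setminus[0,i]$, with
\[
\pi_1+\pi_2=p_S^+,\qquad \pi_1\pi_2=0,\qquad \pi_1=p_S^+\ \hbox{ on } \{x<0,\ 0<y<1\}.
\]
Extended by $p_S$ for $y\le0$, the function $\pi_1$ is subharmonic across the negative axis. Likewise $\pi_2$ is subharmonic across the positive axis.

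Now blow down. By (\ref{loc}), neither limit vanishes identically in $H$. By (P) their sum is harmonic in $H$, so both are harmonic and positive there. This contradicts $\pi_1\pi_2=0$. \eop

If $\phi$ is one of the functions rescaled in a model, then the logarithmic derivative $L$ of $\phi\circ\chi_n$ satisfies, locally,
\begin{equation}\label{lld}
L/\sigma_n\to2\partial[\phi]\ \hbox{ in } L^1,\qquad L^{(l)}/\sigma_n^{l+1}\to0\ \hbox{ in } L^{s},\quad l\ge1,\ s=\tfrac3{2(l+1)} .
\end{equation}
This follows from the Riesz representation, since there are $O(\sigma_n)$ zeros and poles; see \cite[Section 2]{EZ}. Put
\[
V_1(z)=\log^+\max_m\frac{|z|\,|A_m(z)|^{1/m}}{\sigma(|z|)} .
\]

\begin{lem}\label{norm}
Suppose that a global or local model has $p_S(\zeta_0)>0$ for all $S$. Then the functions $V_1\circ\chi_n$ are uniformly bounded near $\zeta_0$.
\end{lem}
\pf Put $\mathcal E=\sum|Q_S'/Q_S|$ and $\Lambda=\sigma_n/|\chi_n'(\zeta_0)|\asymp\sigma(r)/r$. By upper semicontinuity and Cartan's minimum modulus theorem \cite[Ch.~I]{Lev}, we have $|P_S|>1$ for all $S$ on most circles of a fixed small size about $\zeta_0$. On these circles, (\ref{jac}) and (\ref{tel}) give $|h_i-h_j|\le C(1+\mathcal E)$ for all $i,j$. Also $\sum h_j=E'/E$.

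By (\ref{lld}) and Fubini's theorem, there is such a circle on which the $h_j$, and the sums of their principal parts at nearby poles, have mean modulus $O(\Lambda)$. Inside this circle, each $f_j$ is therefore a constant times a polynomial of degree $O(\sigma_n)$ times $e^{O(\sigma_n)}$. So $[f_j]$ exists near $\zeta_0$ once $f_j$ is multiplied by suitable constants. Now (\ref{fac}) and (\ref{lld}) bound $A_m/\Lambda^m$ in $L^s$ for some $s>0$, and hence locally uniformly. \eop

\section{Proof of Theorem \ref{main}: the real axis}\label{axis}

\begin{prop}\label{key}
At least one of the following holds.\\
(A) There are $\vartheta_0\in\{0,-\pi\}$ and a set of logarithmic density $1$ such that every global model formed along this set has $\vartheta=\vartheta_0$ on the positive axis.\\
(B) There is a global model in which $\Theta$ maps $\Omega\cap H$ conformally onto the right half-plane and, on $\Omega$,
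\[
v=0,\qquad \omega_S=-\gamma_Su,\qquad [f_j]=\phi_ju+{\rm const}
\]
for constants $\gamma_S,\phi_j$, after suitable normalisation of the $f_j$. Moreover, for an ordering $j_1,\dots,j_k$ of $J$, the numbers
\begin{equation}\label{exps}
\phi_{j_l}-\gamma_{S_l}+\gamma_{S_{l-1}},\qquad l=1,\dots,k,
\end{equation}
form a multiset which is independent of the ordering and symmetric about $0$.
\end{prop}

To begin the proof, note that $\epsilon(r)\to0$, so Lemma \ref{bar} has the following consequence. For each $\delta>0$ there is $\delta'>0$ such that no sufficiently distant path on which $|P_S|<1$ joins depth $\delta$ to depth $\delta'$.

\medskip\noindent
\textbf{Case 1.} \textit{Some $\Psi_S$ is unbounded on a set $\{d\ge\delta\}$ with $\delta>0$.}

\medskip
Then, for large $C$, some component $U$ of $\{\Psi_S>C\}$ lies in $\{d>\delta'\}$. By symmetry, $\{\Psi_S>C\}$ contains a path to infinity in $\overline H\cap\{d>\delta'\}$. Fix a small $\varepsilon>0$, and let $U_1$ be the distant part of the region between this path and the curve $\vartheta=\pi/2+\varepsilon$. By (\ref{onD}), $|P_S|\le C'$ on $\partial U_1$ for some $C'>1$. By (P), $P_S$ is unbounded in $U_1$.

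Consider $(\Psi_S-C)^+$ on $U$, the function $\log^+|P_S/C'|$ on $U_1$, and the reflection of the latter. These give three non-constant subharmonic functions with disjoint positivity sets in $\Omega_\varepsilon$, and each is $O(\sigma(r))$. The Denjoy--Carleman--Ahlfors inequality in the $\xi$ half-plane gives $\sigma\ge c|\xi|^3$. By (\ref{poi}),
\[
\int_1^r(\pi+\vartheta(x))\frac{dx}x\le C\varepsilon\log r+O(1),
\]
with $C$ independent of $\varepsilon$. The integrand is non-negative and $\varepsilon$ is arbitrary, so (A) holds with $\vartheta_0=-\pi$.

\medskip\noindent
\textbf{Case 2.} \textit{Every $\Psi_S$ is bounded on each set $\{d\ge\delta\}$.}

\medskip
Now $v=0$ on $\Omega$ in every global model, by Lemma \ref{harm}. Call $r$ \emph{regular} if $\epsilon(s)\le(\log r)^{-1/2}$ whenever $|\log(s/r)|\le(\log r)^{1/4}$. By (\ref{dini}), the radii up to $R$ which are not regular have logarithmic measure $O((\log R)^{3/4})$. So the regular radii have logarithmic density $1$.

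\begin{lem}\label{bdd}
Let $r_n\to\infty$ be regular and let $\delta=(\log r_n)^{-1/8}$. Then $V_1$ is bounded, independently of $n$, on the set where $d\ge\delta^{1/8}$ and $|\log|z/r_n||\le\frac14(\log r_n)^{1/4}$.
\end{lem}
\pf All points considered will satisfy $|\log|z/r_n||\le\frac12(\log r_n)^{1/4}$. In this range, and within a factor $2$ of it, points with $\delta\le d\to0$ form admissible sequences. By symmetry such points may be taken in $H$.

First, the $\Psi_S$ are bounded where $d\ge\delta^{3/4}$. For suppose that $\Psi_S\to\infty$ at such points; their depth then tends to $0$. Follow a path to infinity in $\{\Psi_S>0\}$ until its depth is $\delta$ or its modulus has changed by a factor $2$. Lemma \ref{bar}, applied at a point of least depth on this path, gives a contradiction. Thus $V=O(\log r_n)$ where $d\ge\delta^{3/4}$. By (\ref{fac}) and the maximum principle on the exceptional discs,
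\begin{equation}\label{apr}
V_1=O(\log r_n)\quad\hbox{where } d\ge\delta^{1/2}.
\end{equation}

Give $\Omega$ the metric $|dz|/(|z|d(z))$. We claim that there is $L$ with the following property: if $d(z)\ge\delta^{1/4}$ and $V_1(z)\ge L$, then some $z'$ within distance $L$ of $z$ has $V_1(z')\ge(1+1/L)V_1(z)$. If not, form a global or local model about points $z$ at which this fails with $L\to\infty$. Up to $o(1)$, the functions $V_1/V_1(z)$ are subharmonic, at most $1$, and equal to $1$ at the base point. Hence they tend to $1$ in $L^1_{\rm loc}$ on $\Omega$, or on $H$ respectively. This contradicts (P) and Lemma \ref{norm}, and proves the claim.

Now suppose that $V_1(z_0)\to\infty$ for points $z_0$ in the stated set. The claim yields a chain $z_0,z_1,\dots$ along which $V_1$ grows geometrically. By (\ref{apr}), it reaches a point $z_m$ of depth less than $\delta^{1/4}$ after $m=O(\log\log r_n)=O(\log1/\delta)$ steps.

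Put $s_l=-\log d(z_l)$. Choose a constant $\beta>0$ with $2\beta m\le s_m-s_0$, and let $l_0$ minimise $s_l-\beta l$. Then $s_l-s_{l_0}\ge\beta(l-l_0)$ for $l\ge l_0$. Also $m-l_0\to\infty$, because $s_m-s_{l_0}\ge(s_m-s_0)/2$ and the steps are bounded.

In a model formed about $z_{l_0}$ we obtain an infinite chain $\zeta_l$, whose distances $y_l$ from the boundary are $O(e^{-\beta l})$ and whose steps are $O(y_l)$. It converges to a boundary point $\zeta_\infty$. At infinitely many $l$, the quantity $e^{\beta l/2}y_l$ is at least as large as at all later indices, and then $|\zeta_l-\zeta_\infty|\le Cy_l$. Blow up at $\zeta_\infty$ at these scales. By (P), this gives a local model, formed about points of the chain, in which all $p_S$ are positive on $H$. Since $V_1\to\infty$ at those points, Lemma \ref{norm} is contradicted. \eop

Form a global model along regular radii. By Lemma \ref{bdd}, the limits $B_m=\lim(r_n/\sigma_n)^mA_m(r_n\zeta)$ exist on $\Omega$, and $|B_m|\le C(\sigma(|\zeta|)/|\zeta|)^m$. Gronwall's inequality shows that $\ell_j=[f_j]$ exists on $\Omega$ after normalisation. By (\ref{fac}) and (\ref{lld}), for every ordering of $J$ the roots of $\lambda^k+\sum B_m\lambda^{k-m}$ are, almost everywhere,
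\begin{equation}\label{roots}
2\partial(\ell_{j_l}+\omega_{S_l}-\omega_{S_{l-1}}),\qquad l=1,\dots,k .
\end{equation}

\begin{lem}\label{real}
At almost every point of $\Gamma$, the non-tangential limits of all these roots are real multiples of $\Theta'$.
\end{lem}
\pf Where $[R_{S;ij}]<0$, formulae (\ref{jac}) and (\ref{lld}) give $\partial(\ell_i+\omega_{Si})=\partial(\ell_j+\omega_{Sj})$ almost everywhere. Where all $p_S$ are positive, (\ref{tel}) shows that the pairs $i,j$ with such a relation form a connected graph. Also $\sum\partial\ell_j=\partial u=-\partial\omega_J$. So at almost all of these points, each root is a linear combination of the $\partial\omega_S$ with bounded real coefficients.

Now blow up at a point of $\Gamma$ where the bounded functions $B_m$ have non-tangential limits. By (\ref{sup}) and (H), each $\omega_S$ tends on the side of $\Omega$ to a multiple of $u$, and the gradients converge in $L^1_{\rm loc}$. By (P), all $p_S$ are positive there in the limit. The lemma follows. \eop

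Since $v=0$ on $\Omega$, (\ref{sup}) gives $u\ge0$ there, so $-\pi/2\le\vartheta\le0$ on the positive axis. Use the coordinate $\xi$ on $\Omega=\Omega_0$, and put $\hat B_m=B_m(d\zeta/d\xi)^m$. By (\ref{poi}),
\[
|\hat B_m|\le C(\sigma/|\xi|)^m\le C(1+|\xi|)^m .
\]
By Lemma \ref{real}, the roots of $\lambda^k+\sum\hat B_m\lambda^{k-m}$ are real almost everywhere on the imaginary axis. The $\hat B_m$ are also real on the positive axis. By reflection, $\hat B_m$ is an even polynomial of degree at most $m$.

Suppose that $\hat B_2$ is constant. The squares of the roots have sum $-2\hat B_2$, so the roots are bounded on the imaginary axis and all $\hat B_m$ are constant. Since $d\Theta/d\xi=\sum2\partial_\xi\ell_j$ is a sum of $k$ roots, it is constant too. Then $\Theta=c\xi$, and $\vartheta=0$ on the positive axis. If this happens for every model formed along regular radii, then (A) holds with $\vartheta_0=0$.

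Otherwise $\hat B_2$ has degree $2$ in some model. Then $\sigma\ge c|\xi|^2$ for large $\xi$, and (\ref{poi}) gives $\int^\infty(\pi/2+\vartheta(s))\,ds/s<\infty$. In a blow-down we therefore have $\Theta=-ic\xi^2$, and $\hat B_m$ is a multiple of $\xi^m$ which vanishes for odd $m$. So on $\Omega\cap H$ the roots (\ref{roots}) are constant real multiples of $\Theta'$, and they are symmetric about $0$.

It follows that the harmonic function $\ell_j$ is $\phi_ju$ plus a constant on $\Omega\cap H$. Likewise $\omega_S$ is a convex function of $u$ lying between $-u$ and $0$, and one more blow-down makes it linear. By symmetry these formulae hold on $\Omega$. This is (B), and Proposition \ref{key} is proved. \eop

Suppose that (A) holds both for the $f_j(z)$ and for the $f_j(-z)$. Then, along a set of logarithmic density $1$, every limit of the rescaled $\psi_1$ has a fixed argument, $0$ or $\pi$, on each half-axis. So the limit of $\Theta$ is a real multiple of $\zeta^n$, for a fixed integer $n$, and $u$ is harmonic in $\C$. Along this set, $N(r,1/E)=o(\sigma(r))$ by Jensen's formula, and $\sigma(2r)/\sigma(r)\to2^n$. Since $\log(\sigma(2r)/\sigma(r))$ is bounded, $\log\sigma(r)\sim n\log r$. Thus (ii) holds.

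\section{Proof of Theorem \ref{main}: conclusion}\label{last}

It remains to deduce (i) from (B). Work in the model given by (B). The function $\Theta$ maps $G=(\Omega\cap H)\cup\Gamma\cup D$ conformally onto the sector $-\pi/2<\arg\Theta<3\pi/2$. The Riesz measure of $u$ on the positive axis is non-zero, and that of $[f_j]$ is $\phi_j$ times it. Thus $\phi_j\ge0$ and $\sum\phi_j=1$, and $\phi_j=1/k$ for all $j$ if the system is balanced.

By (\ref{sup}), $\gamma_{S_l}\ge\gamma_{S_{l-1}}$. So the largest of the numbers (\ref{exps}) is $e=\max\phi_j$, and the least is $-e$. Take an ordering with $j_k=j$, and use the subharmonicity of $p_{\{j\}}$ across $\Gamma$ together with (\ref{onD}). This gives
\begin{equation}\label{ineq}
c_{\{j\}}\le1-\gamma_{J\setminus\{j\}}\le\phi_j+e,\qquad \sum_jc_{\{j\}}=2 .
\end{equation}

Let $t=E^{-1/N}$ on $H$, and let $\mathcal A$ be the countable differential field generated over $\mathbb Q$ by $t$ and the $h_j$. By Lemma \ref{comp}, the elements of $\mathcal A$ are branches of algebroid functions with characteristic $O(\sigma(r))$. So it may be assumed that $[\Phi]$ exists on $H$ for every non-zero $\Phi\in\mathcal A$, and the mean of $|[\Phi]|$ over $\{|\zeta|\le s\}\cap H$ is $O(\sigma(s))$. Let $\mathcal S$ consist of $0$ and those $\Phi$ which satisfy $[\Phi]\le0$ on $G$ and have $o(\sigma_n)$ poles in $r_nY$, for each compact $Y\subset G$.

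\begin{lem}\label{small}
Every non-zero $\Phi\in\mathcal S$ has $[\Phi]\equiv0$ on $G$. The set $\mathcal S$ is a differential field, algebraically closed in $\mathcal A$, and it contains $t'/t$.
\end{lem}
\pf Otherwise $-[\Phi]$ is a positive superharmonic function on a sector of opening $2\pi$. It is then at least $c|\Theta|^{1/2}$ for small $\Theta$ with $0\le\arg\Theta\le\pi$. This contradicts the bound $O(\sigma)=O(|\Theta|)$ for its means. Hence $[\Phi]\equiv0$, so that $\Phi$ has $o(\sigma_n)$ zeros and $1/\Phi\in\mathcal S$. The remaining assertions follow from the definition and (\ref{lld}). \eop

\begin{lem}
All $\phi_j$ equal $1/k$.
\end{lem}
\pf Only $k=3$ needs attention. The numbers (\ref{exps}) are then $e,0,-e$, and each $\phi_j$ is one of them. So the cases to exclude are $(\phi_j)=(1,0,0)$ and $(\phi_j)=(\frac12,\frac12,0)$.

In the first case, the ordering $2,3,1$ shows that $[W_{\{2,3\}}]=-u+{\rm const}$ on $\Omega$. This is not subharmonic on the positive axis.

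In the second case, (\ref{ineq}) gives $c_{13}+c_{23}\le\frac12$. Since $c_{12}\le\max\{c_{13},c_{23}\}$ and $\sum c_{ij}=1$, it may be assumed that $c_{12}=c_{13}=\frac12$ and $c_{23}=0$. Then $\gamma_{\{1,2\}}=\frac12$, by (\ref{ineq}). Put $\alpha=h_1-h_2$ and $\beta=h_3-h_2$. We have $[\alpha]=-u/2$ on $G$, so $\alpha'/\alpha\in\mathcal S$, and also $\beta\in\mathcal S$. By (\ref{jac}),
\[
\pm\frac1{E\alpha\beta}=s-\alpha,\qquad s=\beta+\frac{\beta'}\beta-\frac{\alpha'}\alpha\in\mathcal S .
\]
Thus $[s]<0$ on $\Omega\cap H$, and Lemma \ref{small} gives $s=0$. So $\alpha$ is a non-zero constant multiple of $(f_3/f_2)'$. As $\alpha$ has only simple poles, $f_3/f_2$ is entire. This contradicts $\phi_2>\phi_3$. \eop

Equality now holds throughout (\ref{ineq}), so $p_{\{j\}}=2u/k$ on $G$. Put $f_j^*=(-1)^{k-j}W_{J\setminus\{j\}}$ and $\kappa_j=t^{k-1}f_jf_j^*$. Then $\kappa_j\in\mathcal S\setminus\{0\}$. Writing $f_j^{(m)}/f_j=Y_m(h_j)$, we have
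\begin{equation}\label{mom}
\sum_j\kappa_jY_m(h_j)=\delta_{m,k-1}t^{k-1}\quad(0\le m\le k-1),\qquad \sum_jh_j=-Nt'/t .
\end{equation}

\begin{lem}\label{lin}
There exist $x_j,\beta_j\in\mathcal S$, with the $x_j$ distinct, such that $h_j=x_jt+\beta_j$.
\end{lem}
\pf For almost every $\zeta\in D$, the formula $|\Phi|_\zeta=\exp([\Phi](\zeta))$ defines a non-archimedean absolute value on $\mathcal A$. It is trivial on $\mathcal S$, and satisfies $|\Phi'|_\zeta\le|\Phi|_\zeta$ and $|t|_\zeta>1$.

We first show that every $|h_i-h_j|_\zeta$ equals $|t|_\zeta$. Let $b$ be a difference $h_i-h_j$ of largest absolute value. Partition $J$ into $\nu\ge2$ classes $S$ according to the residue class $\alpha_S$ of $h_j/b$, and put
\[
\mu_S(m)=b^{k-1-m}\sum_{j\in S}f_j^*f_j^{(m)},\qquad 0\le m<k .
\]
Then $\sum_S\mu_S(m)=\delta_{m,k-1}$. The equations $(d/dz)^lL_Sf_j=0$, for $l<k-|S|$, give further linear relations. By (\ref{fac}), these reduce in the residue field to the recurrence with characteristic polynomial $(Z-\alpha_S)^{|S|}$.

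The reduced system is non-singular. Its solution is the residue at $\alpha_S$ of $Z^mF(Z)$, where $F=\prod(Z-\alpha_S)^{-|S|}$. The residues of $F$ cannot all vanish, for otherwise $F$ would have a rational primitive of degree $k-\nu$ with a zero of order $k-1$ at infinity. So $|\mu_S(0)|_\zeta=1$ for some $S$. But $\mu_S(0)=(b/t)^{k-1}\sum_{j\in S}\kappa_j$, and hence $|b|_\zeta=|t|_\zeta$. Thus $\max c_{ij}=1/N$. Since $\sum c_{ij}=1$, every $c_{ij}$ is $1/N$, as asserted.

With $Z_j=h_j/t$, equations (\ref{mom}) take the form
\[
\sum_j\kappa_jZ_j^m=\delta_{m,k-1}+t^{-1}(\cdots)\quad(1\le m\le k-1),\qquad \sum_jZ_j=t^{-1}(\cdots).
\]
Here the brackets are polynomials over $\mathcal S$ in $1/t$, the $Z_j$ and their derivatives. The Jacobian of the left sides is non-singular in the residue field. Indeed, the $Z_j$ have distinct residues and $\sum\kappa_j=0$, so the first $k-1$ rows have kernel spanned by $(1,\dots,1)$. Hensel's lemma and successive approximation now show that the $Z_j$ lie in $\mathcal K[[1/t]]$, inside the completion of $\mathcal A$, where $\mathcal K$ is a finite extension of $\mathcal S$.

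Let $\mathcal R\subset\mathcal K((1/t))$ be the differential ring generated over $\mathcal S$ by $t$ and the $h_j$. For non-zero $\Phi\in\mathcal R$, the function $[\Phi]$ is subharmonic on $G$, and non-positive on $\Omega\cap H$. Almost everywhere on $D$, the quotient $[\Phi]/[t]$ is an integer and is bounded above. By the maximum principle it is a constant, the degree of $\Phi$. This degree is non-negative, by Lemma \ref{small}. The leading coefficients of the elements of degree $m$ form an increasing chain of $\mathcal S$-subspaces of $\mathcal K$, which must stabilise. So $\mathcal R$ is a free $\mathcal S[t]$-module of finite rank.

As $\mathcal R$ is closed under differentiation, its discriminant $\sum d_lt^l$ divides its own derivative, and the quotient lies in $\mathcal S$. Two non-zero terms would then have constant ratio, which is impossible since $[t]\not\equiv0$. So the discriminant is a monomial, and the fraction field $\mathcal F$ of $\mathcal R$ is unramified over $\mathcal S(t)$ except possibly at $0$ and $\infty$. Since $\mathcal S$ is algebraically closed in $\mathcal F$, the field $\mathcal F$ becomes $\overline{\mathcal S}(t^{1/n})$ over the algebraic closure, where $n=[\mathcal F:\mathcal S(t)]$. The embedding in $\mathcal K((1/t))$ forces $n=1$. Hence $\mathcal R=\mathcal S[t]$, and the lemma follows. \eop

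Each $Q_S$ is thus a polynomial in $t$ over $\mathcal S$, of degree exactly $\binom{|S|}2$, and $Q_J=t^N$.

\begin{lem}\label{mono}
Every $Q_S$ is a monomial in $t$.
\end{lem}
\pf Suppose that $Q_S$ is a monomial and that $|S|=n$. It suffices to show that the same holds for each $Q_{S\setminus\{i\}}$. The cofactors $\pm Q_{S\setminus\{i\}}/Q_S$ of the Wronskian are Laurent polynomials of degree $1-n$. Write them as $t^{-m}F_i(t)$, where the $F_i=\sum_lF_{il}t^l$ are polynomials and $F_{i_00}\ne0$ for some $i_0$. If they are not all monomials, then $m\ge n$. Assume this.

The coefficients of $L_S$ lie in $\mathcal S[t,1/t]$, and by (\ref{fac}) they satisfy $[\,\cdot\,]\le0$ on $\Omega\cap H$, where $[t]<0$. Hence they lie in $\mathcal S[t]$. For $l\ge0$, the sum $t^{-m}\sum_iF_iY_l(h_i)$ is the $l$th derivative, at the base point, of the solution of $L_Sf=0$ with initial values $0,\dots,0,1$. So all these sums lie in $\mathcal S[t]$.

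The substitution $t\mapsto\lambda t$ commutes with differentiation in $\mathcal S[t]$. Fix a point $z_0$ at which the coefficients involved are finite, and put $t_0=t(z_0)$, $s_i=\exp\int_{z_0}^z\beta_i$ and $G_i=\int_{z_0}^zx_it$. Comparing Taylor coefficients at $z_0$ gives
\[
\sum_{i\in S}\sum_lF_{il}(z_0)(\lambda t_0)^ls_i(z)e^{\lambda G_i(z)}=O(\lambda^n)\qquad(\lambda\to0).
\]
Equivalently, for every polynomial $\pi$ of degree less than $n$,
\begin{equation}\label{van}
\sum_{i\in S}\sum_lF_{il}(z_0)\,t_0^l\,s_i(z)\,\pi^{(l)}(G_i(z))=0 .
\end{equation}

Let $(r_\nu,\sigma_\nu)$ be the sequence defining the model, and write $A\approx B$ if $\log|A/B|=o(\sigma_\nu)$. By Lemma \ref{small} and Cartan's lemma, any finitely many non-zero elements of $\mathcal S$ are $\approx1$ outside discs with sum of radii $o(r_\nu)$. Choose segments which avoid these discs and, after rescaling, converge to a segment in $\Omega\cap H$ along which $u$ strictly decreases. Let $z_0$ be the initial point.

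The logarithmic derivative of $(x_i-x_j)t$ lies in $\mathcal S$. So this function is nearly constant on a terminal subsegment of length $\approx1$. Hence that subsegment contains a point $z$ with $G_i(z)-G_j(z)\approx t(z)$ for all $i\neq j$. These differences tend to $0$ and $\phi_i=\phi_j$, so $s_i(z)\approx s_j(z)$.

Take $\pi(Z)=\prod_{j\in S\setminus\{i_0\}}(Z-G_j(z))$ in (\ref{van}). The only non-zero term with $l=0$ is $\approx s_{i_0}(z)t(z)^{n-1}$. Each other term is smaller by a factor $e^{o(\sigma_\nu)}|t_0/t(z)|\le e^{-c\sigma_\nu}$. This is a contradiction. \eop

For $|S|=2$, Lemma \ref{mono} gives $\beta_i=\beta_j$. For $S=\{i,j,l\}$, the coefficient of $t^2$ in $Q_S$ is then $\pm W(x_j-x_i,x_l-x_i)$, and so this Wronskian vanishes. Therefore $h_j-h_1=\mu_j\omega$, with distinct constants $\mu_j$ and a function $\omega$ meromorphic in $\C$. It follows that $1/E=Q_J$ is a constant multiple of $\omega^N$. So $\omega$ has no zeros, and has a simple pole at each zero of $E$. There are infinitely many such zeros, since $u$ is not harmonic.

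At a zero of $E$ the multiplicities of the $f_j$ are consequently distinct. As the Wronskian is $1$, they are $0,1,\dots,k-1$ in some order. Hence the $\mu_j$ form an arithmetic progression. After reordering, $f_j$ is a constant multiple of $f_1U^{j-1}$, where $U=f_2/f_1$ is real, has only simple real zeros and poles, and satisfies $U'/U\neq0$.

So $U$ is locally univalent. The functions $g_1=(\pm U')^{-1/2}$ and $g_2=Ug_1$ are real entire solutions, with only real zeros, of an equation $g''+Ag=0$ with $A$ entire. The normalisation of the Wronskian makes $f_1^k(U')^N$ constant, so that $f_j$ is a constant multiple of $g_1^{k-j}g_2^{j-1}$. Finally, $A=A_2/\binom{k+1}3$ has finite order, and it is non-constant because $\rho>2$. Thus (i) holds, and Theorem \ref{main} is proved. \eop

\end{document}
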